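# The twisted Bass–Heller–Swan decomposition as an index computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Lück–Steimle decomposition of the K-theory of a twisted Laurent extension of an additive category, including the identification of the Nil terms. The inverse maps are written down as indices of Toeplitz operators. The only K-theoretic inputs are cofinality, additivity, and the delooping of K-theory by the suspension of an exact category.

## 1. Introduction

### 1.1 The theorem

Let $\mathcal A$ be a small additive category with an automorphism $\Phi$. The category $\mathcal L=\mathcal A_\Phi[t,t^{-1}]$ has the same objects as $\mathcal A$. A morphism $A\to B$ is a finite sum $\sum f_nt^n$ with $f_n\colon\Phi^nA\to B$ in $\mathcal A$. Here $t\colon A\to\Phi A$ is invertible and $tf=\Phi(f)t$.

Write $\mathcal A_+=\mathcal A_\Phi[t]$ and $\mathcal A_-=\mathcal A_\Phi[t^{-1}]$. There are inclusions and constant-term functors
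$$\mathcal A\xrightarrow{i_\pm}\mathcal A_\pm\xrightarrow{j_\pm}\mathcal L,\qquad i=j_\pm i_\pm,\qquad \mathrm{ev}_\pm\colon\mathcal A_\pm\to\mathcal A.$$
These categories carry the split exact structure.

The exact category $\mathcal N=\mathrm{Nil}(\mathcal A,\Phi)$ consists of pairs $(A,\nu\colon\Phi A\to A)$ with $\nu\circ\Phi\nu\circ\dots\circ\Phi^{m-1}\nu=0$ for some $m$. Morphisms commute with $\nu$, and a sequence is exact if it is split exact in $\mathcal A$.

Let $\mathbf K$ be one of the K-theory functors in the theorem below. Let $N_\pm$ be the homotopy fibre of $\mathbf K(\mathrm{ev}_\pm)$, and let $b_\pm\colon N_\pm\to\mathbf K(\mathcal L)$ be induced by $j_\pm$.

Let $T$ be the mapping torus of $\mathbf K(\Phi^{-1})$. It comes with a map $\iota\colon\mathbf K(\mathcal A)\to T$ and a homotopy $h$ from $\iota\Phi^{-1}$ to $\iota$. The functor $i$ and the isomorphism $t\colon i\Phi^{-1}\to i$ define a map $a\colon T\to\mathbf K(\mathcal L)$.

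**Theorem.** *Consider any of the following three cases.*

- **(A)** *$\mathbf K=\mathbb K$ is Schlichting's non-connective K-theory, and $\mathbf K_{\rm Nil}=\mathbb K(\mathcal N)$.*
- **(B)** *$\mathbf K=K$ is connective K-theory, $\mathbf K_{\rm Nil}=K(\mathcal N)$, and $\mathcal A$ is idempotent complete.*
- **(C)** *$\mathbf K=K^\infty$ and $\mathbf K_{\rm Nil}=K^\infty_{\rm Nil}$ are the non-connective spectra of Lück and Steimle (recalled in §5.2).*

*Then:*

1. *The natural map $a\vee b_+\vee b_-\colon T\vee N_+\vee N_-\to\mathbf K(\mathcal L)$ is a weak equivalence.*
2. *There are a functor $E$ from pairs $(\mathcal A,\Phi)$ to spectra and weak equivalences, natural in $(\mathcal A,\Phi)$,*
$$\Omega N_+\xleftarrow{\ \simeq\ }E,\qquad \mathbf K(\mathcal A)\vee E\xrightarrow{\ \simeq\ }\mathbf K_{\rm Nil}.$$

*Moreover, $K^\infty_{\rm Nil}(\mathcal A,\Phi)$ is naturally weakly equivalent to $\mathbb K(\mathrm{Nil}(\mathcal A,\Phi))$.*

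Cases (C) and (B) are Theorems 0.1 and 0.4 of Lück and Steimle [LS1].

### 1.2 Earlier proofs

For rings, the theorem is due to Bass–Heller–Swan [BHS], Bass [Ba] and Farrell–Hsiang [FH] in low degrees. In higher degrees it is due to Quillen [G1], Waldhausen [W] and Grayson [G2]. Ranicki [R] treated untwisted additive categories in low degrees.

The proof in [LS1] follows the pattern of [H+]. It computes the K-theory of a twisted projective line and compares localisation sequences of categories of chain complexes. It then replaces homotopy nilpotent endomorphisms by strictly nilpotent ones. Later generalisations include [Hü], [Sau] and, in hermitian K-theory, [C+].

The most streamlined twisted proof I know is that of Kirstein and Kremer [KK]. It covers all localising invariants of stable ∞-categories and also non-invertible twists, a generality not claimed here. It rests on the Land–Tamme theorem on the K-theory of pushouts [LT], followed by an analysis of the kernel category in that theorem. Its Nil category consists of homotopy nilpotent endomorphisms, so part 2 as stated still needs a comparison with the exact category $\mathcal N$.

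### 1.3 What is new

The contribution is the proof. The cellular resolution of the real line exhibits the identity of $\mathbb K(\mathcal L)$ as the index of an operator $1-\theta$. Cutting the line in two gives
$$1=j_+\rho_++j_-\rho_-+a\,r,$$
where $\rho_+$, $\rho_-$ and $r$ are indices of explicit operators on half-lines. This proves surjectivity in part 1. Injectivity and part 2 follow by reading off kernels and cokernels of bidiagonal matrices.

The proof uses no projective line, chain complexes, derived categories, approximation theorem or homotopy nilpotence. It never identifies the fibre of a functor between polynomial or Laurent categories. Its only localisation sequence is the general one that deloops K-theory, which does not involve polynomial extensions.

The last sentence of the theorem is a by-product. That comparison was left open in [LS1]; I make no priority claim for it.

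Several ingredients are classical:

- Inverting a Bott map by a Toeplitz index goes back to Atiyah [At]. Pimsner and Voiculescu [PV] used Toeplitz extensions for crossed products.
- Cuntz's Toeplitz argument has algebraic versions for homotopy invariant theories, where Nil terms vanish; see [Co].
- Karoubi's map from a Laurent ring to the suspension was used by Loday [Lo] to split off $K_{n-1}$.
- The automorphism $1-\nu t$ and the characteristic sequences (2) and (3) below go back to [Ba] and [FH].

## 2. The index

### 2.1 Standard facts

Let $\mathcal E$ be a small exact category. Its *countable envelope* $\mathcal F\mathcal E$ has as objects the sequences $X_0\rightarrowtail X_1\rightarrowtail\cdots$ of admissible monomorphisms, with
$$\mathrm{Hom}(X,Y)=\lim_k\operatorname*{colim}_l\mathrm{Hom}(X_k,Y_l).$$
Its exact sequences are those isomorphic to levelwise exact ones. Constant sequences give an embedding $e\colon\mathcal E\to\mathcal F\mathcal E$. Countable sums of objects of $\mathcal E$ exist in $\mathcal F\mathcal E$, and maps between such sums are column-finite matrices.

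The *suspension* $q\colon\mathcal F\mathcal E\to\mathcal S\mathcal E$ is obtained by inverting the admissible monomorphisms with cokernel in $\mathcal E$ and the admissible epimorphisms with kernel in $\mathcal E$. The category $\mathcal S\mathcal E$ is exact, the functor $q$ is exact, and $qe\cong0$. Both $\mathcal F$ and $\mathcal S$ act on exact functors and natural transformations.

We use three facts.

- **(F1) Cofinality.** The natural map $K(\mathcal E)\to\mathbb K(\mathcal E)$ is an isomorphism on $\pi_n$ for $n\ge1$. It is also an isomorphism on $\pi_0$ if $\mathcal E$ is idempotent complete.
- **(F2) Delooping.** The sequence $\mathbb K(\mathcal E)\to\mathbb K(\mathcal F\mathcal E)\to\mathbb K(\mathcal S\mathcal E)$, with the null-homotopy given by $0\cong qe$, is a homotopy fibre sequence. Its middle term is contractible by the Eilenberg swindle.
- **(F3) Additivity.** A short exact sequence $G'\rightarrowtail G\twoheadrightarrow G''$ of exact functors gives $G_*=G'_*+G''_*$ on all groups $\mathbb K_n$.

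For (F1) and (F2) see [Sch, 1.16, 1.20, 2.10 and §3]. The account in [Sai, §3] explains why (F2) needs no idempotent completeness. Fact (F3) is Quillen's theorem [Q, §3] in positive degrees, and follows in all degrees by applying $\mathcal S$ repeatedly.

**Conventions.** An exact functor and its induced map are denoted by the same symbol. Homotopy limits and colimits of spectra are formed functorially.

As usual, our spectrum-valued functors are *simplicial*: natural isomorphisms induce homotopies, coherently and naturally. This can always be arranged for a functor $G$ that inverts equivalences. One replaces $G(\mathcal E)$ by $|[n]\mapsto G(\mathrm{Fun}(\Gamma_n,\mathcal E))|$, where $\Gamma_n$ is the contractible groupoid on $n+1$ objects. If $G$ was already simplicial, the replacement maps to it by a simplicial weak equivalence.

### 2.2 Definition of the index

Call a homotopy fibre sequence of spectra $X\xrightarrow{e}Y\xrightarrow{q}Z$ a *cone sequence* if $Y\simeq0$. Let $W$ be a spectrum. A loop $\gamma$ in the derived mapping space $\mathrm{Map}(W,Z)$, at any base point, has a class $[\gamma]\in[\Sigma W,Z]$, obtained by subtracting the constant loop.

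Now suppose we are given maps $f,g\colon W\to Y$ and a path $\gamma$ from $qf$ to $qg$. There is a path from $g$ to $f$, unique up to homotopy. Its image under $q$ closes $\gamma$ to a loop, so $[\gamma]$ is again defined. For $f=g$ the two definitions agree.

The given path from $0$ to $qe$ has as its class the equivalence $\Sigma X\simeq Z$. Using this equivalence, define
$$\operatorname{ind}\gamma\in[W,X]$$
to be the element corresponding to $[\gamma]$. Thus **the given path from $0$ to $qe$ has index $1_X$.**

The following rules are immediate from the definition.

- The index is additive under concatenation.
- It vanishes on paths that lift to $\mathrm{Map}(W,Y)$.
- The index of a loop is unchanged by conjugation with a path.
- The index is natural in $W$ and for maps of cone sequences.

Apply this to (F2). An automorphism $v$ of an exact functor $G\colon\mathcal C\to\mathcal S\mathcal E$ has an index
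$$\operatorname{ind}(v\mid G)\colon\mathbb K(\mathcal C)\to\mathbb K(\mathcal E).$$
So does an isomorphism $qG\cong qG'$, where $G,G'\colon\mathcal C\to\mathcal F\mathcal E$ are exact. Since direct sum induces addition in K-theory, we also have $\operatorname{ind}(v\oplus v')=\operatorname{ind}v+\operatorname{ind}v'$.

**Lemma 1.** *Let $G'\overset{\alpha}{\rightarrowtail}G\overset{\beta}{\twoheadrightarrow}G''$ be a short exact sequence of exact functors $\mathcal C\to\mathcal F\mathcal E$.*

- *If $G''$ takes values in $\mathcal E$, then $\operatorname{ind}(q\alpha)=G''$.*
- *If $G'$ takes values in $\mathcal E$, then $\operatorname{ind}(q\beta)=-G'$.*

*Proof.* For the first statement, naturality reduces us to the universal case. There $\mathcal C$ is the exact category of short exact sequences $(V',V,V'')$ in $\mathcal F\mathcal E$ with $V''\in\mathcal E$. There is a natural exact sequence
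$$(V',V',0)\rightarrowtail(V',V,V'')\twoheadrightarrow(0,V'',V'').$$
Its first term factors through $\mathcal F\mathcal E$, whose K-theory vanishes. By (F3), the functor $\mathcal E\to\mathcal C$, $V''\mapsto(0,V'',V'')$, therefore induces an equivalence on $\mathbb K$, with inverse $G''$. It suffices to check the formula after composing with this functor. There it says that the path from $0$ to $qe$ has index $1$.

For the second statement, take the sequences with $V'\in\mathcal E$ and the functor $V'\mapsto(V',V',0)$. The same argument reduces the formula to the reverse path, which has index $-1$. ∎

## 3. Part 1 in case (A)

### 3.1 Toeplitz functors

An additive functor out of $\mathcal A_\pm$ is the same as an additive functor $G$ out of $\mathcal A$ together with a natural transformation $G\to G\Phi^{\pm1}$, the image of $t^{\pm1}$. It extends to $\mathcal L$ exactly when this transformation is invertible. Naturality of a map between such functors can be checked on $\mathcal A$ and on $t^{\pm1}$.

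For an interval $J\subseteq\mathbb Z$, possibly infinite, put
$$A_J=\bigoplus_{n\in J}\Phi^nA\in\mathcal F\mathcal A.$$
By reindexing, we identify $\Phi(A_J)=(\Phi A)_J=A_{J+1}$. Let
$$c\colon A_J\to A_{J'}$$
be the identity on the summands indexed by $J\cap J'$ and zero on the others.

A matrix with finitely many non-zero entries factors through a finite sum. Hence:

$$\text{Matrices that differ in finitely many entries have the same image under }q.\tag{1}$$

Let $P_J^\pm\colon\mathcal A_\pm\to\mathcal F\mathcal A$ send $A$ to $A_J$ and $t^{\pm1}$ to $c\colon A_J\to A_{J\pm1}$. By (1), the two maps $c$ between $A_J$ and $A_{J+1}$ become mutually inverse in $\mathcal S\mathcal A$. So $qP_J^+$ and $qP_J^-$ have a common extension
$$\tau_J\colon\mathcal L\to\mathcal S\mathcal A,\qquad \tau_Jj_\pm=qP_J^\pm.$$
We say "over $\mathcal A_\pm$" or "over $\mathcal L$" when we compose these functors with $\mathcal F$ or $\mathcal S$ of $i_\pm$ or $i$.

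Over $\mathcal A_\pm$, define
$$\theta_\pm\colon A_J\xrightarrow{\ c\ }A_{J\mp1}\xrightarrow{\ t^{\pm1}\ }A_J,$$
where $t^{\pm1}$ is applied to each summand. Thus $\theta_\pm$ maps summand $n$ to summand $n\pm1$ by $t^{\pm1}$ if $n\pm1\in J$, and to zero otherwise.

The maps $c$ and $\theta_\pm$ are natural for morphisms of $\mathcal A$. They commute with the maps $c\colon A_J\to A_{J+1}$ up to finitely many entries. By (1), $c\colon\tau_J\to\tau_{J-1}=\Phi^{-1}\tau_J$ is a natural isomorphism, and $\theta_\pm$ is a natural endomorphism of $\tau_J$ over $\mathcal A_\pm$. Over $\mathcal L$, the endomorphisms $\theta_+$ and $\theta_-$ of $\tau_J$ are mutually inverse.

### 3.2 The inverse maps

Every summand of $A_{\le0}$ is killed by a power of $\theta_+$. Hence $1-\theta_+$ is an automorphism of $A_{\le0}$ in $\mathcal F\mathcal A_+$, with column-finite inverse $\sum_{k\ge0}\theta_+^k$. Likewise $1-\theta_-$ is an automorphism of $A_{\ge0}$ in $\mathcal F\mathcal A_-$. Define
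$$\rho_+=\operatorname{ind}(1-\theta_+\mid\tau_{\le0})\colon\mathbb K(\mathcal L)\to\mathbb K(\mathcal A_+),$$
$$\rho_-=\operatorname{ind}(1-\theta_-\mid\tau_{\ge0})\colon\mathbb K(\mathcal L)\to\mathbb K(\mathcal A_-).$$

Taking mapping tori of $\Phi^{-1}$ in (F2) gives a cone sequence
$$T\to T(\mathcal F\mathcal A)\to T(\mathcal S\mathcal A).$$
Since (F2) is natural for functors and natural isomorphisms, $\iota$ and $a$ extend to maps of cone sequences. Define $r\colon\mathbb K(\mathcal L)\to T$ to be the index of the following loop in $\mathrm{Map}(\mathbb K(\mathcal L),T(\mathcal S\mathcal A))$:
$$\iota\,\tau_{\ge0}\xrightarrow{\ \iota(-c)\ }\iota\,\Phi^{-1}\tau_{\ge0}\xrightarrow{\ h\ }\iota\,\tau_{\ge0}.$$
The map $a$ sends $h$ to the homotopy induced by $t$. It therefore sends this loop to the loop induced by $t\circ(-c)=-\theta_+$. So
$$a\,r=\operatorname{ind}(-\theta_+\mid\tau_{\ge0})\quad\text{over }\mathcal L.$$

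### 3.3 Two computations

**Proposition 2.** *The identity of $\mathbb K(\mathcal L)$ is homotopic to $j_+\rho_++j_-\rho_-+a\,r$.*

*Proof.* Work over $\mathcal L$. The functor $\tau_{\mathbb Z}$ lifts to $\mathcal F\mathcal L$, because $c\colon A_{\mathbb Z}\to A_{\mathbb Z+1}$ is the identity. Consider
$$0\to A_{\mathbb Z}\xrightarrow{\ 1-\theta_+\ }A_{\mathbb Z}\xrightarrow{\ \epsilon\ }A\to0,\qquad \epsilon|_{\Phi^nA}=t^{-n}.\tag{2}$$
Identify each summand with $A$ by $t^{-n}$. Then (2) is $A$ tensored with the sequence of free abelian groups
$$0\to\mathbb Z[x,x^{-1}]\xrightarrow{1-x}\mathbb Z[x,x^{-1}]\to\mathbb Z\to0,$$
so it is split exact.

The sequence is natural for morphisms of $\mathcal A$. It is also natural for $t$: on the summand $\Phi^nA=\Phi^{n-1}(\Phi A)$ we have $\epsilon_{\Phi A}=t^{1-n}=t\,\epsilon_A$. Lemma 1 gives
$$\operatorname{ind}(1-\theta_+\mid\tau_{\mathbb Z})=1.$$

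By (1), the projections give an isomorphism $\tau_{\mathbb Z}\cong\tau_{\le0}\oplus\tau_{\ge0}$ that commutes with $\theta_+$. On the second summand, write $1-\theta_+=(-\theta_+)(1-\theta_-)$. Then
$$1=\operatorname{ind}(1-\theta_+\mid\tau_{\le0})+\operatorname{ind}(1-\theta_-\mid\tau_{\ge0})+\operatorname{ind}(-\theta_+\mid\tau_{\ge0}).$$
The three terms are $j_+\rho_+$, $j_-\rho_-$ and $ar$. ∎

**Proposition 3.** *The following hold up to homotopy.*

- **(a)** *$\rho_\pm j_\mp=0$ and $\rho_\pm j_\pm=1-i_\pm\mathrm{ev}_\pm$.*
- **(b)** *$r\,i=\iota$.*
- **(c)** *$\tau_{\le0}\,j_\pm=0$, and $\tau_{\le0}\,a$ is the collapse map $T\to\Sigma\mathbb K(\mathcal A)$ followed by an equivalence $\Sigma\mathbb K(\mathcal A)\simeq\mathbb K(\mathcal S\mathcal A)$.*

*Proof.* (a) Replacing $(\Phi,t)$ by $(\Phi^{-1},t^{-1})$ exchanges $\rho_+$ and $\rho_-$. So we treat $\rho_+$ and work over $\mathcal A_+$.

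The functor $P^-_{\le0}$ sends $t^{-1}$ to the projection $A_{\le0}\to A_{\le-1}$, which commutes with $\theta_+$ already in $\mathcal F\mathcal A_+$. Hence $1-\theta_+$ lifts to an automorphism of $P^-_{\le0}$, and $\rho_+j_-=0$.

Next, there are two sequences of functors $\mathcal A_+\to\mathcal F\mathcal A_+$:
$$P^+_{\le-1}\overset{c}{\rightarrowtail}P^+_{\le0}\overset{\mathrm{pr}_0}{\twoheadrightarrow}i_+\mathrm{ev}_+,\qquad\quad P^+_{\le-1}\overset{c-t}{\rightarrowtail}P^+_{\le0}\overset{\epsilon}{\twoheadrightarrow}\mathrm{id}.\tag{3}$$
The first is objectwise split exact. Its quotient is $i_+\mathrm{ev}_+$ because the inclusion $A_{\le0}\to A_{\le1}$ induces zero on the top summands.

In the second, $\epsilon|_{\Phi^nA}=t^{-n}$ lies in $\mathcal A_+$ since $n\le0$. Naturality is checked as for (2). The identities
$$c-t=(1-\theta_+)c,\qquad\epsilon(1-\theta_+)=\mathrm{pr}_0$$
show that the second sequence is objectwise isomorphic to the first, hence exact. The first identity and Lemma 1 now give
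$$\rho_+j_+=\operatorname{ind}q(c-t)-\operatorname{ind}qc=1-i_+\mathrm{ev}_+.$$

(b) Restricted to $\mathcal A$, the functor $\tau_{\ge0}$ lifts to $\mathcal F\mathcal A$. So the path $h$ in the loop defining $r$ lifts to $T(\mathcal F\mathcal A)$ and has index $0$. The map $-c\colon A_{\ge0}\to A_{\ge-1}$ is an admissible monomorphism with cokernel $\Phi^{-1}A$. By Lemma 1, $ri=\iota\Phi^{-1}\simeq\iota$.

(c) The functor $\tau_{\le0}j_\pm$ factors through $\mathcal F\mathcal A$, so it induces zero.

A map out of $T$ consists of a map $g$ out of $\mathbb K(\mathcal A)$ and a path from $g\Phi^{-1}$ to $g$. For $\tau_{\le0}a$, the map $g$ is induced by $A\mapsto qA_{\le0}$, and the path by $c\colon A_{\le-1}\to A_{\le0}$. Contracting $\mathbb K(\mathcal F\mathcal A)$ deforms $g$ to $0$ and deforms the path to the loop that defines its index. Hence $\tau_{\le0}a$ is the collapse map followed by the class of this loop. That class is an equivalence, because $\operatorname{ind}qc=1$ by Lemma 1. ∎

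### 3.4 Conclusion

We have $\mathbb K_n(\mathcal A_\pm)=i_\pm\mathbb K_n(\mathcal A)\oplus\pi_nN_\pm$, where $\pi_nN_\pm=\ker\mathrm{ev}_\pm$. Also $j_\pm i_\pm=a\iota$. Proposition 2 therefore shows that
$$(a,j_+,j_-)\colon\pi_nT\oplus\pi_nN_+\oplus\pi_nN_-\to\mathbb K_n(\mathcal L)$$
is surjective.

For injectivity, suppose that $ay+j_+y_++j_-y_-=0$. We use the three parts of Proposition 3.

- Apply $\tau_{\le0}$. By (c), $y$ maps to zero in $\pi_n\Sigma\mathbb K(\mathcal A)$. So $y=\iota y_0$ for some $y_0\in\mathbb K_n(\mathcal A)$, and $ay=iy_0$.
- Apply $\rho_\pm$. By (a), $\rho_\pm i=\rho_\pm j_\mp i_\mp=0$, and we get $y_\pm=0$.
- Now $iy_0=0$, so (b) gives $y=\iota y_0=riy_0=0$.

This proves part 1 in case (A). ∎

## 4. Part 2 in case (A)

Let $U\colon\mathcal N\to\mathcal A_+$ send $(A,\nu)$ to $A$. Since $\nu t$ is nilpotent,
$$u=1-\nu t$$
is a natural automorphism of $U$. The class of the corresponding loop induces
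$$\lambda=[u]\colon\mathbb K_{n-1}(\mathcal N)\to\mathbb K_n(\mathcal A_+).$$
Let $z\colon\mathcal N\to\mathcal N$ be the functor $(A,\nu)\mapsto(A,0)$. We shall invert $\lambda$ on the reduced summands by lifting $\tau_{\le0}$ to $\mathcal S\mathcal N$.

For $(A,\nu)\in\mathcal N$, define
$$\tilde\nu\colon\Phi(A_{\le0})=A_{\le0}\oplus\Phi A\to A_{\le0}$$
to be the identity on $A_{\le0}$, and $\nu$ from $\Phi A$ to summand $0$.

The finite sums $A_{[-k,0]}$ are preserved by $\tilde\nu$. For $k=0$ we get $(A,\nu)$, and the successive quotients are $(\Phi^{-k}A,0)$. So these finite sums are nilpotent and form an object
$$I(A,\nu)=(A_{\le0},\tilde\nu)\in\mathcal F\mathcal N.$$
The projection $c\colon A_{\le0}\to A_{\le-1}$ gives a natural, levelwise exact sequence
$$(A,\nu)\rightarrowtail I(A,\nu)\overset{p_\nu}{\twoheadrightarrow}I(\Phi^{-1}A,0).\tag{4}$$
In particular $qp_0$ is invertible. We obtain a functor
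$$\hat\tau\colon\mathcal L\to\mathcal S\mathcal N,\qquad A\mapsto qI(A,0),\qquad t^{-1}\mapsto qp_0.$$
Let $\delta\colon\mathbb K_n(\mathcal S\mathcal E)\cong\mathbb K_{n-1}(\mathcal E)$ be the boundary map of (F2), and put
$$\mu=\delta\,\hat\tau j_+\colon\mathbb K_n(\mathcal A_+)\to\mathbb K_{n-1}(\mathcal N).$$

**Proposition 4.** *Up to signs that depend only on suspension conventions,*
$$\lambda\mu=\pm(1-i_+\mathrm{ev}_+),\qquad\mu\lambda=\pm(1-z).$$

*Proof.* The functor $(\mathcal SU)\hat\tau$ is $\tau_{\le0}$ over $\mathcal A_+$, and $\mathcal Su$ acts on it as $1-\theta_+$. Naturality of (F2) for the automorphism $u$ gives $[u]\,\delta=\pm\delta\,[\mathcal Su]$. Hence
$$\lambda\mu=\pm\delta\,[\mathcal Su]\,\hat\tau j_+=\pm\rho_+j_+,$$
and the first formula follows from Proposition 3(a).

For the second, note that $\mu\lambda=\delta\,[\hat\tau(u)]=\pm\operatorname{ind}\hat\tau(u)$. We compute this index by factoring $\hat\tau(u)$.

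Let $D\colon A_{\le0}\to A_{\le0}$ map summand $k$ to summand $k-1$ by $\Phi^{k-1}\nu$. It is nilpotent, so $w=1-D$ is invertible. We claim that $w$ is an isomorphism
$$w\colon I(A,0)\to I(A,\nu)$$
in $\mathcal F\mathcal N$. We must check that $w\circ\tilde0=\tilde\nu\circ\Phi(w)$ on $A_{\le0}\oplus\Phi A$. On $A_{\le0}$ both sides equal $w$. On $\Phi A$ the left side is $0$ and the right side is $\nu-\nu=0$. Both $w$ and $w^{-1}$ carry each finite stage into a finite stage, so the claim holds. Clearly $w$ is natural in $(A,\nu)$.

Comparing matrices gives $p_\nu w=p_0-I(\Phi^{-1}\nu)$, where $\Phi^{-1}\nu$ is viewed as a map $(A,0)\to(\Phi^{-1}A,0)$. In $\mathcal L$ we have $t^{-1}u=t^{-1}-\Phi^{-1}\nu$. Therefore
$$\hat\tau(u)=(qp_0)^{-1}\circ qp_\nu\circ qw.$$
The index of $qw$ is $0$. By (4) and Lemma 1, the index of $qp_\nu$ is $-1$ and that of $qp_0$ is $-z$. Thus $\operatorname{ind}\hat\tau(u)=z-1$. ∎

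Let $\widetilde N$ be the homotopy fibre of the forgetful map $\mathbb K(\mathcal N)\to\mathbb K(\mathcal A)$. The section $A\mapsto(A,0)$ gives a natural weak equivalence $\mathbb K(\mathcal A)\vee\widetilde N\to\mathbb K(\mathcal N)$, and $\pi_*\widetilde N=\ker z$.

The automorphism $u$ is the identity on objects $(A,0)$, and $\mathrm{ev}_+(u)$ is the identity. So $\lambda z=0$ and $\mathrm{ev}_+\lambda=0$. By Proposition 4, $\lambda$ restricts to an isomorphism
$$\pi_{n-1}\widetilde N\xrightarrow{\ \cong\ }\pi_nN_+\qquad(n\in\mathbb Z).\tag{5}$$
Indeed, the second formula gives injectivity and the first gives surjectivity.

It remains to realise (5) by strictly natural maps. Let $\Lambda$ denote free loops. The automorphism $u$ gives a natural map $\mathbb K(\mathcal N)\to\Lambda\mathbb K(\mathcal A_+)$. It covers the inclusion of constant loops $\mathbb K(\mathcal A)\to\Lambda\mathbb K(\mathcal A)$, so it induces $\widetilde N\to\Lambda N_+$. Dividing out constant loops gives natural maps
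$$\widetilde N\longrightarrow\operatorname{hocofib}(N_+\to\Lambda N_+)\longleftarrow\Omega N_+.\tag{6}$$
The right map is always a weak equivalence, and the left one is a weak equivalence by (5). Let $E$ be the homotopy pullback of (6). Then
$$E\to\Omega N_+\qquad\text{and}\qquad\mathbb K(\mathcal A)\vee E\to\mathbb K(\mathcal A)\vee\widetilde N\to\mathbb K(\mathcal N)$$
are natural weak equivalences. This proves part 2 in case (A). ∎

## 5. The other two cases

Both follow formally from case (A).

### 5.1 Case (B)

Let $\mathcal A$ be idempotent complete. Then so is $\mathcal N$. A superscript $\mathrm{cn}$ marks the constructions made with connective K-theory.

The categories $\mathcal A$, $\mathcal A_\pm$ and $\mathcal L$ have the same objects, so $i_\pm$ and $i$ are surjective on $K_0$. Hence $\pi_nN_\pm^{\rm cn}=0$ for $n\le0$, and $a^{\rm cn}$ is surjective on $\pi_0$.

By (F1) and the long exact sequence of a mapping torus, $\pi_nT^{\rm cn}\to\pi_nT$ is bijective for $n\ge1$ and injective for $n=0$. Case (A) and (F1) therefore show that the map in part 1 is bijective on $\pi_n$ for $n\ge1$ and injective on $\pi_0$. This proves part 1.

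For part 2, form (6) with connective K-theory. Its three terms are connective. By (F1), they agree with their non-connective counterparts in degrees $\ge0$. So both maps are again weak equivalences, and we define $E$ as before. ∎

### 5.2 Case (C)

We recall the Bass construction of [LS2, §§1, 3, 6]. Only its definition is used.

Let $G$ be a simplicial functor from pairs $(\mathcal A,\Phi)$ to spectra. Here functors and natural isomorphisms between pairs are required to commute with $\Phi$. Adjoin a new untwisted variable $x$, fixed by $\Phi$, and put
$$ZG(\mathcal A,\Phi)=G(\mathcal A[x,x^{-1}],\Phi).$$
Let $N'G$ and $N''G$ be the homotopy fibres of the constant-term maps from $G(\mathcal A[x],\Phi)$ and $G(\mathcal A[x^{-1}],\Phi)$ to $G(\mathcal A,\Phi)$. The automorphism $x$ gives a map $G\wedge S^1_+\to ZG$. Say that $G$ *splits* if
$$(G\wedge S^1_+)\vee N'G\vee N''G\to ZG$$
is a weak equivalence.

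Let $LG$ be the homotopy cofibre of $G\vee N'G\vee N''G\to ZG$. The map $G\wedge S^1_+\to ZG$ induces $\Sigma G\to LG$, with adjoint
$$s\colon G\to G[1]:=\Omega LG.$$
Put $G[0]=G$, $G[k+1]=G[k][1]$ and $G[\infty]=\operatorname{hocolim}_kG[k]$. By definition,
$$K^\infty=K[\infty],\qquad K^\infty_{\rm Nil}=(K\circ\mathrm{Nil})[\infty].$$

The following lemma is a variant of the uniqueness property in [LS2].

**Lemma 5.** *Let $G\to G'$ be a simplicial transformation that is an isomorphism on $\pi_n$ for all $n\ge1$. If $G'$ splits, then $G[\infty]\to G'[\infty]\leftarrow G'$ are weak equivalences.*

*Proof.* Since $G'$ splits, $s\colon G'\to G'[1]$ is a weak equivalence, and so $G'[1]$ splits too. By induction, $G'\to G'[\infty]$ is a weak equivalence.

The construction preserves homotopy fibre sequences. It therefore suffices to show that $H[\infty]\simeq0$ for the fibre $H$ of $G\to G'$.

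*Claim.* Let $M$ be any simplicial functor such that $\pi_{m+k}M$ vanishes on all pairs. Then $\pi_mM\to\pi_mM[k]$ is zero.

This is trivial for $k=0$. Let $k\ge1$ and $y\in\pi_mM$. The map $M\wedge S^1_+\to\Sigma M$ is surjective on homotopy groups. So $s(y)$ is the image of some $y'\in\pi_m\Omega ZM$ under $\Omega ZM\to M[1]$. Since $\pi_{m+k-1}\Omega ZM=0$, induction shows that $y'$ dies in $(\Omega ZM)[k-1]$. By naturality, $s(y)$ dies in $M[1][k-1]=M[k]$. This proves the claim.

Now $\pi_nH=0$ for $n\ge1$. By the long exact sequences, the same holds for every $H[l]$. The claim shows that every element of $\pi_mH[l]$ dies in some $H[l+k]$. Thus $H[\infty]\simeq0$. ∎

Apply part 1 of case (A), with the identity automorphism, to $\mathcal A$ and to $\mathcal A_\Phi[t]$. Since adjoining $x$ commutes with adjoining $t$, the functors
$$(\mathcal A,\Phi)\mapsto\mathbb K(\mathcal A),\qquad(\mathcal A,\Phi)\mapsto\mathbb K(\mathcal A_\Phi[t])$$
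split. Hence $\mathbb K\vee\Omega N_+$ splits.

The equivalences of §4 are simplicial transformations, because natural isomorphisms commuting with $\Phi$ commute with $u$. So $\mathbb K\circ\mathrm{Nil}$ splits as well. By (F1) and Lemma 5, we obtain simplicial weak equivalences
$$K^\infty\to\mathbb K[\infty]\leftarrow\mathbb K,\qquad K^\infty_{\rm Nil}\to(\mathbb K\circ\mathrm{Nil})[\infty]\leftarrow\mathbb K\circ\mathrm{Nil}.$$
The second zigzag proves the last sentence of the theorem. The first respects the homotopy defining $a$, so it carries part 1 from case (A) to case (C).

Both zigzags commute with the forgetful functor $\mathcal N\to\mathcal A$ and its section. Together with (6), they connect
$$\widetilde N^\infty=\operatorname{hofib}(K^\infty_{\rm Nil}\to K^\infty)\qquad\text{and}\qquad\Omega N_+^\infty=\Omega\operatorname{hofib}K^\infty(\mathrm{ev}_+)$$
by a natural zigzag of weak equivalences. Iterated homotopy pullbacks turn this zigzag into a natural span of weak equivalences $\Omega N_+^\infty\leftarrow E\to\widetilde N^\infty$. Since $K^\infty(\mathcal A)\vee\widetilde N^\infty\to K^\infty_{\rm Nil}$ is a natural weak equivalence, part 2 follows. ∎
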